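\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,parskip}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textup{(\alph*)},topsep=0ex,itemsep=0ex}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\size}{\lVert}{\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cbar}{\overline{C}_7}

\title{\bf A short proof of minimum degree stability for $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $(r+1)$-chromatic graph $H$, let $\delta_H$ be the minimum degree threshold above which $H$-free graphs are within $o(n^2)$ edges of being $r$-partite. Illingworth showed that, for $r\ge3$, this threshold is governed by a list of eleven small graphs. His proof rests on a structure theory of locally colourable graphs developed in two companion papers.

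We give a short proof of the whole theorem which uses neither that theory nor the regularity lemma. The main step is to delete a largest independent set and examine what is left. The same step shows that, for $b\ge3$, a graph with $b$-colourable neighbourhoods and minimum degree greater than $(1-1/b)n$ is $(b+1)$-colourable, which is best possible.
\end{abstract}

\section{Introduction}

Let $H$ be a graph with chromatic number $r+1\ge3$. By the stability theorem of Erd\H{o}s and Simonovits~\cite{Sim}, an $H$-free graph with nearly as many edges as possible is nearly $r$-partite. If the hypothesis is placed on the minimum degree, then this conclusion persists well below the extremal density. The threshold is
\begin{align*}
\delta_H=\inf\{d\colon{}&\text{every $n$-vertex $H$-free graph with minimum degree at least $dn$}\\
&\text{can be made $r$-partite by deleting $o(n^2)$ edges}\}.
\end{align*}
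Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} showed that $\delta_H=1-1/(r-1/3)$ for cliques, and Alon and Sudakov~\cite{AS} that this is an upper bound for every $H$. The true value depends on the homomorphisms that $H$ admits. We write $H\to F$ if there is a homomorphism from $H$ to $F$, and $F+F'$ for the join of two graphs. The case $r=2$ is the following.

\begin{theorem}[\L uczak--Simonovits~\cite{LS}, Illingworth~\cite{Ill}]\label{thm:three}
If $\chi(H)=3$, then there is a least positive integer $g$ with $H\nrightarrow C_{2g+1}$, and $\delta_H=2/(2g+1)$.
\end{theorem}

Our subject is the much harder theorem for $r\ge3$. The graphs $F_g$ and constants $c_g$ are listed in \S\ref{sec:graphs}.

\begin{theorem}[Illingworth~\cite{Ill}]\label{thm:main}
Let $\chi(H)=r+1\ge4$. If $g\in\{1,\dots,11\}$ is least with $H\nrightarrow K_{r-3}+F_g$, then
\[
\delta_H=1-\frac1{r-1+c_g}.
\]
If $H\to K_{r-3}+F_g$ for all eleven values of $g$, then there is a least $g$ with $H\nrightarrow K_{r-2}+C_{2g+1}$, and
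\[
1-\frac1{r-1}<1-\frac1{r-1+2/(2g-1)}\le\delta_H\le1-\frac1{r-1+1/7}.
\]
\end{theorem}

We prove both theorems in full. The only results we quote are Hoeffding's inequality and the testability of colourability. The passage from $r=3$ to larger $r$ is made by the next theorem, which appears to be new. A graph is \emph{locally $b$-partite} if the neighbourhood of each vertex is $b$-colourable.

\begin{theorem}\label{thm:local}
Let $b\ge3$. Every locally $b$-partite graph $G$ with $\delta(G)>(1-1/b)\abs G$ is $(b+1)$-colourable.
\end{theorem}

This was proved in~\cite{IllC} with $1-1/(b+1/7)$ in place of $1-1/b$. It is also shown there that the chromatic number is unbounded below $1-1/b$, so our constant is optimal.

\subsection{Wider context -- the earlier proof}

The difficulty of Theorem~\ref{thm:main} lies in a structure theorem for graphs in which every $(r-2)$-clique has a bipartite common neighbourhood. This is quoted in~\cite{Ill} and proved in the two papers~\cite{IllB,IllC}; recent work such as~\cite{Hu} also quotes it from there. Its proof has three parts. The first enlarges a Moser spindle in a locally bipartite graph to one of the $F_g$. The second handles spindle-free graphs, by making them edge-maximal and analysing the ways in which a non-edge can complete an odd wheel or a spindle. The third reaches $r\ge4$ through a study of locally $b$-partite graphs for all $b$.

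We replace the second and third parts with one observation, Lemma~\ref{lem:key}: a largest independent set meets every $r$-clique, unless $r=3$ and there is a spindle. For $r\ge4$ this gives an induction. For $r=3$ it leaves a triangle-free graph, and we need only look at one shortest odd cycle. No edge-maximality is involved.

Several ingredients are Illingworth's~\cite{IllB,IllC,Ill}: the notion of a dense pair, the weighted counting of \S\ref{sec:tools}, Lemma~\ref{lem:dense}, the case $r=3$ of Lemma~\ref{lem:indep}, and the extremal examples. In \S\ref{sec:spindle} we follow his route for the first part, looking only for homomorphic images. Induction by removing an independent set was used for clique-free graphs by Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik}, who first show that a maximal graph is a join. The sampling in Lemma~\ref{lem:upper} follows Xue's argument~\cite{Xue} for $r=2$.

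\subsection{The graphs in Theorem~\ref{thm:main}}\label{sec:graphs}

The list is as follows. We have added a column $g=0$ for convenience. Note that $c_g$ is strictly decreasing.
\begin{center}
\begin{tabular}{c cccccccccccc}
\toprule
$g$&0&1&2&3&4&5&6&7&8&9&10&11\\
\midrule
$F_g$&$W_3$&$W_5$&$W_7$&$\Cbar$&$W_9$&$H_2^+$&$W_{11}$&$H_2$&$W_{13}$&$T_0$&$W_{15}$&$H_1^{++}$\\ \addlinespace
$c_g$&$2$&$\frac23$&$\frac25$&$\frac13$&$\frac27$&$\frac14$&$\frac29$&$\frac15$&$\frac2{11}$&$\frac16$&$\frac2{13}$&$\frac17$\\
\bottomrule
\end{tabular}
\end{center}
Here $W_\ell=K_1+C_\ell$ is a wheel, and its constant is $2/(\ell-2)$. The other graphs are built on vertices $v_0,\dots,v_6$, with indices modulo $7$.
\begin{itemize}[itemsep=0ex,topsep=0ex]
\item $\Cbar$ has the edges $v_iv_{i+1}$ and $v_iv_{i+2}$ for all $i$.
\item $H_2$ is $\Cbar-v_1v_6$. Adding a vertex adjacent to $v_0,v_2,v_5$ gives $H_2^+$.
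\item $H_1$ is $\Cbar-v_1v_3-v_4v_6$. Adding one vertex adjacent to $v_0,v_2,v_3$ and another adjacent to $v_0,v_3,v_5$ gives $H_1^{++}$.
\item $T_0$ consists of the cycle $v_0v_1\dots v_6$, vertices $u_1$ and $u_6$ with $u_i$ adjacent to every $v_j$ except $v_i$, and a vertex $t$ adjacent to $v_0,u_1,u_6$.
\end{itemize}
We also need the \emph{Moser spindle} $H_0$. It consists of an edge $aa'$ joined to vertices $o$ and $x$, an edge $bb'$ joined to $o$ and $y$, and the edge $xy$. It has no independent set of three vertices, so no five of its vertices induce a bipartite graph, and it is not $3$-colourable.

None of the $F_g$ is $3$-colourable. This is clear for odd wheels. In a $3$-colouring of $T_0$, the vertices $u_1$ and $u_6$ would share a colour, which the $7$-cycle would have to avoid. The remaining graphs contain a copy of $H_1$, which contains $H_0$ with $(o,x,y)=(v_2,v_6,v_5)$.

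\subsection{Notation}

We write $\Gamma(X)$ for the common neighbourhood of the vertices in $X$, and identify vertex sets with the subgraphs they induce. A vertex \emph{sees} its neighbours and \emph{misses} all other vertices, itself included. Given a homomorphism $F\to G$, we give the images of the vertices of $F$ the same names as the vertices, and count them with multiplicity.

It is convenient to rescale. The \emph{size} of $X\subseteq V(G)$ is
\[
\size X=\frac{\abs X}{\abs G-\delta(G)},
\]
so that each vertex misses a set of size at most $1$. Call $G$ \emph{$s$-heavy} if $\size G>s$, that is, if $\delta(G)>(1-1/s)\abs G$. Any induced subgraph of $G$ of size greater than $s$ is itself $s$-heavy. In particular, if $G$ is $s$-heavy with $s>1$, then neighbourhoods and complements of independent sets are $(s-1)$-heavy. Sizes always refer to the graph called $G$.

When $r$ is fixed, a pair of vertices $u,v$ (possibly equal) is \emph{dense} if $\Gamma(u,v)$ contains an $(r-1)$-clique. Thus, for $r=3$, we have $H_0\to G$ exactly when some vertex forms dense pairs with both ends of an edge.

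\subsection{Tools}\label{sec:tools}

Suppose that some vertices of $G$ are given non-negative weights with total $W$. Double counting shows that if $X_1,X_2,\dots$ are disjoint sets and each vertex of $X_i$ misses weight at least $m_i$, then
\begin{equation}\label{eq:count}
W\ge\sum_i m_i\size{X_i}.
\end{equation}
Similarly, if $\delta(G)>d\abs G$ and $W>0$, then some vertex sees weight greater than $dW$. We use unit weights unless others are specified. The next lemma goes back to~\cite{AES}.

\begin{lemma}\label{lem:cycle}
Let $C$ be a shortest odd cycle of a graph $G$, and let $\ell$ be its length.
\begin{enumerate}
\item If $\ell\ge5$, then each vertex sees at most two vertices of $C$, and if it sees two they are at distance two on $C$.
\item If $G$ is $(1+c)$-heavy, where $0<c<2$, then $c<2/(\ell-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two neighbours of $v$ on $C$ split it into two paths. The odd path forms an odd closed walk with $v$, so the even path has length two. For odd $\ell\ge5$, no three vertices of $C$ are pairwise at distance two, and (a) follows. Part (b) is trivial for $\ell=3$, and otherwise \eqref{eq:count} gives $\ell>(\ell-2)(1+c)$.
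\end{proof}

\begin{lemma}\label{lem:dense}
Let $r=3$, and let $pqp'q'$ be a closed walk in a $2$-heavy graph. Then $p,p'$ or $q,q'$ is a dense pair.
\end{lemma}

\begin{proof}
Some vertex $z$ sees three of the four, say $p,q,p'$. Then $zq$ is an edge in $\Gamma(p,p')$.
\end{proof}

Finally, we quote the testability of colourability.

\begin{theorem}[Alon--Krivelevich~\cite{AK}]\label{thm:test}
For each $r\ge2$ there is a constant $A$ with the following property. If at least $\varepsilon n^2$ edges must be deleted to make an $n$-vertex graph $r$-colourable, and $A/\varepsilon^2\le k\le n$, then at least half of its $k$-vertex induced subgraphs are not $r$-colourable.
\end{theorem}

\section{Properties of $\delta_H$ -- proof of Theorem~\ref{thm:three}}

Two lemmas turn questions about $\delta_H$ into questions about homomorphisms. In both, $\chi(H)=r+1\ge3$.

\begin{lemma}\label{lem:lower}
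Suppose that $F$ is not $r$-colourable and $H\nrightarrow F$. If $F$ has non-negative vertex weights with total $W>0$ such that each vertex misses weight at most $m$, then $\delta_H\ge1-m/W$.
\end{lemma}

\begin{proof}
Add a small $\gamma>0$ to every weight, and blow $F$ up to $n$ vertices with classes proportional to the new weights. The result is $H$-free and has minimum degree at least $(1-m/W-O(\gamma)-o(1))n$. Let its smallest class have $k=\Omega(n)$ vertices. If fewer than $k^2$ edges are deleted, then one random vertex from each class gives a copy of $F$ with positive probability. So $\Omega(n^2)$ deletions are needed to make the graph $r$-partite. Now let $\gamma\to0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that every graph $R$ with $\delta(R)>d\abs R$ and $H\nrightarrow R$ is $r$-colourable. Then $\delta_H\le d$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, put $h=\abs H$, and let $G$ be an $n$-vertex $H$-free graph with $\delta(G)\ge(d+\eta)n$. Let $t(F)$ be the probability that a random map $V(F)\to V(G)$ is a homomorphism. No homomorphism $H\to G$ is injective, so $t(H)\le h^2/n$. If $F'$ arises from $F$ by duplicating a vertex, then $t(F')\ge t(F)^2$ by Cauchy--Schwarz. When $H\to F$, at most $h$ duplications turn $F$ into a graph containing $H$, and so $t(F)\le(h^2/n)^{2^{-h}}$.

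Let $R$ be a uniformly random induced subgraph of $G$ on $k=\lceil n^\sigma\rceil$ vertices, where $\sigma=2^{-h}/(2h)$. If $H\to R$, then $R$ contains a graph $F$ with $\abs F\le h$ and $H\to F$. The expected number of such subgraphs is $O(k^hn^{-2^{-h}})=o(1)$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe}, the probability that $\delta(R)\le dk$ is at most $ke^{-\Omega(k)}=o(1)$. Hence $R$ is $r$-colourable with probability $1-o(1)$. By Theorem~\ref{thm:test}, deleting $O(n^2/\sqrt k)$ edges makes $G$ $r$-colourable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $2g+1>\abs H$, then a homomorphism $H\to C_{2g+1}$ would omit a vertex and so $2$-colour $H$. Thus the least $g$ exists, and $g\ge2$. Lemma~\ref{lem:lower} with unit weights on $C_{2g+1}$ gives $\delta_H\ge2/(2g+1)$. A graph $R$ with $\delta(R)>2\abs R/(2g+1)$ is $(1+2/(2g-1))$-heavy. If it is not bipartite, then by Lemma~\ref{lem:cycle} it has an odd cycle of length less than $2g+1$, so $H\to R$. Lemma~\ref{lem:upper} completes the proof.
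\end{proof}

\section{Largest independent sets -- proof of Theorem~\ref{thm:local}}

Throughout this section $r\ge3$, the graph $G$ is $(r-1)$-heavy, $I$ is a largest independent set of $G$, and $\alpha=\size I$. Each vertex of $I$ misses all of $I$. So $\alpha\le1$, and any two vertices of $I$ together miss a set of size at most $2-\alpha$.

\begin{lemma}\label{lem:indep}
Any pair $u,u'\in I$ is dense. If $r\ge4$, then every vertex of $\Gamma(u,u')$ lies in an $(r-1)$-clique in $\Gamma(u,u')$.
\end{lemma}

\begin{proof}
The common neighbourhood of $u$, $u'$ and at most $r-3$ other vertices has size greater than $(r-1)-(2-\alpha)-(r-3)=\alpha$, so it contains an edge. We may therefore choose an $(r-3)$-clique in $\Gamma(u,u')$ greedily, starting anywhere, and then add an edge to it.
\end{proof}

The following lemma drives the whole proof.

\begin{lemma}\label{lem:key}
Suppose that $G$ is locally $(r-1)$-partite and, if $r=3$, that $H_0\nrightarrow G$. Then
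\begin{enumerate}
\item no dense pair has exactly one vertex in $I$;
\item every $r$-clique meets $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $r$-clique $K=\{x_1,\dots,x_r\}$, put $S_i=\Gamma(K\setminus\{x_i\})$. As $G$ is $K_{r+1}$-free, the $S_i$ are disjoint independent sets. Their vertices miss one vertex of $K$ and all other vertices miss at least two. So \eqref{eq:count} gives $r\ge2\size G-\sum_i\size{S_i}$, and we have
\begin{equation}\label{eq:S}
\sum_{i=1}^r\size{S_i}>r-2,\qquad \size{S_i}\le\alpha\quad\text{for all }i.
\end{equation}

(a) Suppose that $u\in I$ and $x_1\notin I$ both see the clique $\{x_2,\dots,x_r\}$. By maximality of $I$, the vertex $x_1$ has a neighbour $u'\in I$, and the pair $u,u'$ is dense. If $r=3$, then $H_0\to G$, so assume that $r\ge4$. By \eqref{eq:S},
\[
\size{S_2\cup\dots\cup S_r}>r-2-\alpha\ge2-\alpha,
\]
so some $z\in S_j$ with $j\ge2$ sees both $u$ and $u'$. Colour $\Gamma(z)$ with $r-1$ colours. The vertices $u$ and $x_1$ both see the $(r-2)$-clique $K\setminus\{x_1,x_j\}$ in $\Gamma(z)$, so they have the same colour. By Lemma~\ref{lem:indep}, $u$ and $u'$ also see a common $(r-2)$-clique in $\Gamma(z)$, so they have the same colour. This is impossible, as $x_1u'$ is an edge.

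(b) Suppose not. Fix $u\in I$ and, among the $r$-cliques of $G-I$, choose $K$ to contain as many neighbours of $u$ as possible. Each vertex of $S_i$ forms a dense pair with $x_i$, so by (a) every $S_i$ is disjoint from $I$. In particular $u$ lies in no $S_i$, and so misses two vertices of $K$, say $x_1$ and $x_2$. Any vertex of $S_i$ can replace $x_i$ in $K$, so the choice of $K$ forces $u$ to miss all of $S_1\cup S_2$. But \eqref{eq:S} gives
\[
\size{I\cup S_1\cup S_2}>\alpha+(r-2)-(r-2)\alpha=1+(r-3)(1-\alpha)\ge1,
\]
which is more than $u$ can miss.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $r=b+1\ge4$, so that $G$ is $(r-1)$-heavy and locally $(r-1)$-partite. We use induction on $r$. It suffices to colour the $(r-2)$-heavy graph $G'=G-I$ with $r-1$ colours.

We first show that $G'$ is locally $(r-2)$-partite. Take $z\in G'$ and colour $\Gamma(z)$ with $r-1$ colours. By Lemma~\ref{lem:indep}, all of $I\cap\Gamma(z)$ receives one colour. Let $x\in\Gamma(z)\setminus I$. Any $r-1$ vertices have a common neighbour, so the edge $zx$ extends to an $r$-clique, which meets $I$ by Lemma~\ref{lem:key}. Thus $x$ has a neighbour in $I\cap\Gamma(z)$ and avoids that colour, as required. If $r\ge5$, then we are done by induction.

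Let $r=4$, so $G'$ is $2$-heavy and locally bipartite. If $H_0\to G'$, then each vertex of $G'$ misses at least three vertices of the spindle, and each vertex of $I$ misses at least one because its neighbourhood is $3$-colourable. Then \eqref{eq:count} gives $7>3(3-\alpha)+\alpha\ge7$. So $H_0\nrightarrow G'$.

Let $J$ be a largest independent set of $G'$, and put $G''=G'-J$. Then $\size{G''}>1$, and $G''$ is triangle-free by Lemma~\ref{lem:key} applied to $G'$. We are done if $G''$ is bipartite, so let $C$ be a shortest odd cycle in it, of length $\ell\ge5$. Each vertex of $G''$ misses at least $\ell-2$ vertices of $C$. If every vertex of $I\cup J$ missed at least one, we would have $\ell\ge\size G+(\ell-3)\size{G''}>\ell$. So some $u\in I\cup J$ sees all of $C$. As $G'$ is locally bipartite, $u\in I$, and hence $\Gamma(u)\subseteq G'$.

Colour $\Gamma(u)$ with three colours. For $v,v'\in J\cap\Gamma(u)$, the set $\Gamma(u,v,v')\subseteq G'$ has size greater than $3-1-(2-\size J)=\size J$, so it contains an edge. Hence all of $J\cap\Gamma(u)$ receives one colour. For each edge $xy$ of $C$, the vertices $u,x,y$ have a common neighbour. It lies in $G'$, and so in $J$ since $G''$ is triangle-free. Thus the odd cycle $C$ avoids the colour of $J\cap\Gamma(u)$, a contradiction.
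\end{proof}

\section{Locally bipartite graphs}

In this section $r=3$, and $G$ is locally bipartite and $(2+c)$-heavy for some $c\ge1/7$. The values $c=1/7$, $1/5$, $1/4$, $1/3$ correspond to $\delta(G)/\abs G$ exceeding $8/15$, $6/11$, $5/9$, $4/7$ respectively.

\subsection{Graphs with no spindle}

\begin{proposition}\label{prop:free}
If $H_0\nrightarrow G$ and $G$ is not $3$-colourable, then $c<1/6$ and $T_0\to G$.
\end{proposition}

\begin{proof}
Let $I$ be a largest independent set. Put $\size I=1-\varepsilon$ and $B=G-I$, so that $\varepsilon\ge0$ and $\size B>1+c+\varepsilon$. The graph $B$ is not bipartite, and it is triangle-free by Lemma~\ref{lem:key}. Let $C=x_0x_1\dots x_{\ell-1}$ be a shortest odd cycle in $B$. Each vertex of $B$ misses at least $\ell-2$ vertices of $C$, and each vertex of $I$ misses at least one. So \eqref{eq:count} gives $\ell>(1-\varepsilon)+(\ell-2)(1+c+\varepsilon)$, that is,
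\begin{equation}\label{eq:ell}
(\ell-2)c+(\ell-3)\varepsilon<1.
\end{equation}
As $c\ge1/7$, we have $\ell\in\{5,7\}$. Let $S$ be the set of indices $i$ for which some vertex $u_i\in I$ sees all of $C$ except $x_i$.

Suppose that $\ell=5$. If $S$ were empty, then $5\ge2\size I+3\size B=2\size G+\size B>5$. So we may assume that $0\in S$. The pair $u_0,x_0$ is not dense, by Lemma~\ref{lem:key}, so Lemma~\ref{lem:dense} applied to $u_0x_1x_0x_4$ shows that $x_1,x_4$ is dense. The edge $u_0x_2$ shows that $x_1,x_3$ is dense. Since $x_3x_4$ is an edge, $H_0\to G$, a contradiction.

Hence $\ell=7$. Put $Y_i=B\cap\Gamma(x_{i-1},x_{i+1})$. By Lemma~\ref{lem:cycle}, a vertex of $Y_i$ sees no other vertex of $C$, and a vertex of $B$ in no $Y_i$ sees at most one vertex of $C$. If $i\in S$, then $u_i$ misses $Y_i$, for otherwise $\Gamma(u_i)$ would contain a closed walk of length seven. As $u_i$ also misses $I$,
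\[
\size{Y_i}\le\varepsilon\qquad\text{for all }i\in S.
\]
After rotating the indices, $S$ is as in one of the three rows below. Indeed, if no two elements of $S$ differ by $2$, then $S$ is independent in the cycle $0,2,4,6,1,3,5$, whose maximal independent sets are the rotations of $\{0,3,4\}$. Otherwise we may assume that $1,6\in S$. Then either the last row applies, or $S$ contains $\{6,1,3\}$ or $\{4,6,1\}$, and these are rotations of $\{5,0,2\}$.
\begin{center}
\begin{tabular}{l c cccc c}
\toprule
&$(\omega_0,\dots,\omega_6)$&$W$&$p$&$q$&$e$&$(q-p)/(W-q)$\\
\midrule
$S\subseteq\{0,3,4\}$&$(2,1,1,2,2,1,1)$&10&2&3&0&$1/7$\\
$S\supseteq\{5,0,2\}$&$(1,2,1,1,1,1,2)$&9&1&2&4&$1/7$\\
$1,6\in S$ and $3,4\notin S$&$(4,2,3,1,1,3,2)$&16&2&4&6&$1/6$\\
\bottomrule
\end{tabular}
\end{center}
Give $x_i$ the weight $\omega_i$, so the total is $W$. In each row, every vertex of $I$ misses weight at least $p$. Moreover $\omega_i\le q$ for all $i$, and $\omega_{i-1}+\omega_{i+1}>q$ only for indices $i\in S$. The excesses $\omega_{i-1}+\omega_{i+1}-q$ at these indices add up to $e$: they are $1,2,1$ at $i=5,0,2$ in the second row, and $3,3$ at $i=1,6$ in the third. Therefore \eqref{eq:count} gives
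\[
W\ge p\size I+(W-q)\size B-e\varepsilon>p+(W-q)(1+c)+(W-q-p-e)\varepsilon.
\]
The last term is non-negative in each row, so $c<(q-p)/(W-q)$. Hence we are in the third row, and $c<1/6$.

Finally, \eqref{eq:ell} gives $4\varepsilon<1-5c\le2c$. The vertices $u_1,u_6,x_0$ together miss a set of size at most $(1+\varepsilon)+1<2+c$, so they have a common neighbour $t$. With $C$, $u_1$ and $u_6$, this gives $T_0\to G$.
\end{proof}

\subsection{Graphs with a spindle}\label{sec:spindle}

\begin{proposition}\label{prop:spindle}
If $H_0\to G$, then $H_2\to G$ and $c<1/3$. Moreover, if $c\ge1/5$ then $H_2^+\to G$ or $\Cbar\to G$, and if $c\ge1/4$ then $\Cbar\to G$.
\end{proposition}

\begin{proof}
No vertex sees a whole triangle. Also, no vertex sees five of the seven vertices in an image of $H_0$, and so the same is true of $H_1$ and $H_2$.

\emph{From $H_0$ to $H_1$.} The graph $H_1$ consists of a path $v_2v_1v_6v_5$ joined to $v_0$, and an edge $v_3v_4$ joined to $v_2$ and $v_5$. So we seek a walk of length three which lies in a neighbourhood and whose ends form a dense pair.

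Give $o$ weight $2$ and the other vertices of $H_0$ weight $1$. Some vertex $z$ sees weight at least $5$, so it sees $o$ and three others. These include at most one of $a,a'$ and at most one of $b,b'$. By symmetry, we may assume that $z$ sees $o,a,x$ and one of $y,b$. If it sees $y$, take the walk $oaxy$ in $\Gamma(z)$. If it sees $b$, then Lemma~\ref{lem:dense} applied to $zxyb$ shows that $x,b$ or $z,y$ is dense. Accordingly, take $xaob$ in $\Gamma(z)$ or $zob'y$ in $\Gamma(b)$.

\emph{From $H_1$ to $H_2$.} Give $v_0,\dots,v_6$ the weights $(3,1,3,2,2,3,1)$, with total $15$. Some vertex $z$ sees weight at least $9$. It does not see all of $v_0,v_2,v_5$, since $zv_2v_1v_6v_5$ would be an odd closed walk in $\Gamma(v_0)$. As $3+2+2+1<9$, it sees exactly two of them. Then it cannot see both $v_3$ and $v_4$, so it sees one of $v_3,v_4$ and one of $v_1,v_6$.

Swapping $v_3$ with $v_4$ is a symmetry of $H_1$, and so is swapping $(v_1,v_2)$ with $(v_6,v_5)$. Since $v_0v_1v_2$ is a triangle, we may thus assume that $z$ sees either $v_1,v_2,v_4,v_5$ or $v_0,v_2,v_3,v_6$. Replace $v_3$ by $z$ in the first case, and $v_1$ by $z$ in the second. We keep all the edges of $H_1$ and gain $v_1v_3$, which gives an image of $\Cbar-v_4v_6\cong H_2$.

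\emph{Beyond $H_2$.} Now label the image of $H_2$ as in \S\ref{sec:graphs}. It has the symmetry $v_i\mapsto v_{-i}$. We claim that if a vertex $z$ sees four of the $v_i$, including $v_0$ and $v_2$, then $\Cbar\to G$. Indeed, $z$ misses $v_1$, and it misses $v_4$ because otherwise $zv_0v_1v_3v_4$ would be an odd closed walk in $\Gamma(v_2)$. If $z$ saw $v_5$, then by symmetry it would miss $v_6$ and $v_3$ too, leaving only three. So $z$ sees $v_0,v_2,v_3,v_6$, and replacing $v_1$ by $z$ proves the claim.

If $c\ge1/5$, use the weights $(3,1,2,1,1,2,1)$. Some vertex sees weight at least $7$, so it sees $v_0$ and at least one of $v_2,v_5$. If it sees both, then $H_2^+\to G$. If not, it sees four vertices and the claim applies, up to symmetry.

If $c\ge1/4$, use the weights $(2,1,2,1,1,1,1)$. Some vertex sees weight at least $6$, so it sees $v_0$, $v_2$ and two others, and the claim applies.

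If $c\ge1/3$, then some vertex sees five of the $v_i$, which is impossible.
\end{proof}

\section{$\delta_H$ for general $H$ -- proof of Theorem~\ref{thm:main}}

The last two sections combine into the structural statement that we need.

\begin{theorem}\label{thm:structure}
Let $r\ge3$ and $1\le g\le11$. If $G$ is $(r-1+c_g)$-heavy and not $r$-colourable, then $K_{r-3}+F_j\to G$ for some $0\le j<g$.
\end{theorem}

\begin{proof}
If $r\ge4$, then by Theorem~\ref{thm:local} some neighbourhood $\Gamma(v)$ is not $(r-1)$-colourable. It is $(r-2+c_g)$-heavy, so $K_{r-4}+F_j\to\Gamma(v)$ for some $j<g$ by induction. Adding $v$ gives the result.

Let $r=3$ and $c=c_g$. We must find $F_j\to G$ with $c_j>c$. Every neighbourhood is $(1+c)$-heavy. If one is not bipartite, then Lemma~\ref{lem:cycle} gives an odd wheel $W_\ell$ with $2/(\ell-2)>c\ge1/7$. Then $\ell\le15$, so this wheel is a suitable $F_j$.

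Otherwise $G$ is locally bipartite. If $H_0\nrightarrow G$, then $c<1/6$ and $T_0\to G$ by Proposition~\ref{prop:free}. If $H_0\to G$, then $c<1/3$, and Proposition~\ref{prop:spindle} supplies $H_2$ when $c<1/5$, one of $H_2^+$ and $\Cbar$ when $1/5\le c<1/4$, and $\Cbar$ when $c\ge1/4$. In every case the constant of the graph found exceeds $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $H\to K_{r+1}=K_{r-3}+F_0$. Let $1\le g\le11$, and suppose that $H\to K_{r-3}+F_j$ for all $j<g$. By Theorem~\ref{thm:structure}, every $(r-1+c_g)$-heavy graph $R$ with $H\nrightarrow R$ is $r$-colourable. So $\delta_H\le1-1/(r-1+c_g)$ by Lemma~\ref{lem:upper}. This gives both upper bounds, the second by taking $g=11$.

For the lower bounds we use the following weightings from~\cite{Ill}. Each has total $W$, and each vertex misses weight at most $m$.
\begin{center}
\begin{tabular}{c l cc}
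\toprule
$F$&weights (vectors refer to $v_0,\dots,v_6$)&$W$&$m$\\
\midrule
$W_\ell$&$1$ on the cycle, $\ell-2$ on the centre&$2\ell-2$&$\ell-2$\\
$\Cbar$&$(1,1,1,1,1,1,1)$&7&3\\
$H_2^+$&$(2,0,2,1,1,2,0)$, and $1$ on the added vertex&9&4\\
$H_2$&$(3,1,2,1,1,2,1)$&11&5\\
$T_0$&$(4,0,0,1,1,0,0)$, $3$ on each of $u_1,u_6$, and $1$ on $t$&13&6\\
$H_1^{++}$&$(5,0,3,2,0,3,0)$, and $1$ on each added vertex&15&7\\
\bottomrule
\end{tabular}
\end{center}
Thus $W/m=2+c_g$ when $F=F_g$. Give weight $m$ to each vertex of the clique in $K_{r-3}+F$. This join is not $r$-colourable, so if $H\nrightarrow K_{r-3}+F$, then Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:lower}
\delta_H\ge1-\frac1{r-3+W/m}.
\end{equation}
This proves the first assertion.

For the second, note that $K_{r-2}+C_{2g+1}=K_{r-3}+W_{2g+1}$. If $2g+1>\abs H$, then a homomorphism from $H$ to this graph would omit a vertex of the cycle and so $r$-colour $H$. Hence there is a least $g$ with no such homomorphism, and \eqref{eq:lower} applies with $W/m=2+2/(2g-1)$.
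\end{proof}

\section{Concluding remarks}

It is asked in~\cite{Ill} whether new kinds of obstruction, such as $5$-chromatic locally tripartite graphs, arise when $r\ge4$. They do not. Applying Theorem~\ref{thm:local} repeatedly shows that, for any $c\ge0$, an $(r-1+c)$-heavy graph which is not $r$-colourable contains $K_{r-3}+F$ for some $(2+c)$-heavy graph $F$ which is not $3$-colourable. So any continuation of Theorem~\ref{thm:structure} below $1/7$ need only be proved for $r=3$. Finding such a continuation remains open. Lemma~\ref{lem:key} holds for all $c\ge0$ and may be of use there.

The proof of Lemma~\ref{lem:upper} deletes only $O(n^{2-\rho})$ edges, where $\rho>0$ depends on $H$. So this many deletions suffice whenever the minimum degree is at least $(d+\eta)n$, with $\eta>0$ fixed and $d$ the value or upper bound for $\delta_H$ in Theorem~\ref{thm:three} or~\ref{thm:main}. For $r=2$ this is Xue's theorem~\cite{Xue}. We have made no attempt to optimise $\rho$.

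\end{document}
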